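\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{On transient planar graphs of uniform polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ebrahimnejad and Lee disproved a conjecture of Benjamini by constructing, for every rational $d>2$, a transient planar graph whose balls of radius $r$ all have volume comparable to $r^d$. We give a short proof of their theorem that covers every real $d>2$ at once. The graph is specified by a single formula in the ternary digits of an integer. Its volume growth and its transience both come from one elementary identity, evaluated at a number $q>1$ and at $1/q$.
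\end{abstract}

\tableofcontents

\section{Introduction}

An infinite graph has \emph{uniform polynomial growth of degree $d$} if there are constants $0<c<C$ such that every ball of radius $r\geq 1$ contains at least $cr^d$ and at most $Cr^d$ vertices. For $d\leq 2$, the random walk on such a graph is recurrent.

Planarity does not restrict the degree of growth: Benjamini and Schramm \cite{BS01} gave planar examples for every $d>1$. It does, however, create obstacles for the random walk. The same authors proved that distributional limits of finite planar graphs of uniformly bounded degree are recurrent. Benjamini and Papasoglu \cite{BP11} showed that in a planar graph of uniform polynomial growth, $O(r)$ vertices suffice to separate a ball of radius $r$ from infinity, however large $d$ may be. Benjamini conjectured that every planar graph of uniform polynomial growth is recurrent (see \cite{BP11,Ben13}).

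Ebrahimnejad and Lee \cite[Thm.~1.1]{EL21} refuted the conjecture for every rational $d>2$, and they outlined a variant of their construction for irrational $d$ \cite[\S 3.1]{EL21}. Our purpose is to give a simpler proof of this result.

\begin{theorem}\label{thm:main}
For each real number $d>2$, some planar graph of uniform polynomial growth of degree $d$ is transient.
\end{theorem}

The argument of \cite{EL21} rests on a product operation on rectangle tilings. Balls and effective resistances are estimated in the powers $\mathbf H^k$ of a base tiling $\mathbf H$, the powers are concatenated, and the estimates are carried across the seams. This is done first for $d=\log_3 12$. A two-parameter family of base tilings is then designed to reach all rational degrees.

We ask for self-similarity only of a sequence of numbers, and only up to constant factors. Cut the $n$th unit square of a half-infinite strip into
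\[
   \big\lceil (n+1)\,q^{s(n)}\big\rceil
\]
equal horizontal slices, where $s(n)$ counts the $1$'s in the ternary expansion of $n$, and join slices that share a boundary segment. Since the number of slices may be rounded, $q$ can be any real number larger than $1$, and this one parameter produces every degree $d>2$. The factor $n+1$ takes the place of concatenation. Balls are counted one column at a time, and transience is witnessed by the flow that moves straight to the right. No tiling products, resistance recursions, or limits of graphs are needed.

\medskip
\noindent
{\bf Relation to earlier work.}
The underlying geometry is due to Ebrahimnejad and Lee: a tiling by columns, with coarse columns occurring at every scale. Our formula is modeled on their first example, in which the $i$th column of $\mathbf H^k$, for $0\leq i<3^k$, has $3^k2^{s(i)}$ tiles. They too bound distances by detouring through a coarse column, and they use a flow proportional to overlap lengths to pass between two concatenated tilings. We apply that flow between all consecutive columns, where it becomes an instance of the standard method of random paths \cite[Ch.~2]{LP16}. What we contribute is the closed-form graph and its direct analysis. No result of \cite{EL21} is used in the proof, and we do not address the further theorems of that paper on unimodular random graphs.

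\subsection{Preliminaries}

For a graph $G$, let $B_G(v,r)$ be the set of vertices within graph distance $r$ of $v$. We write $|S|$ for the cardinality of a finite set and $\mathrm{len}(I)$ for the length of an interval. The notation $X\lesssim Y$ means that $X\leq CY$ for a constant $C$ depending only on $d$, and $X\asymp Y$ means that $X\lesssim Y$ and $Y\lesssim X$.

A \emph{unit flow from $\rho$ to infinity} is an antisymmetric function $\theta$ on oriented edges whose net outflow is $1$ at the vertex $\rho$ and $0$ at all other vertices. Its \emph{energy} is $\sum_e\theta(e)^2$, with each edge counted once. The only outside result we need is the following classical criterion.

\begin{theorem}[{T.~Lyons \cite{Lyo83}; see also \cite[Ch.~2]{LP16}}]\label{thm:flow}
Simple random walk on a connected, locally finite graph is transient if and only if there is a unit flow of finite energy from some vertex to infinity.
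\end{theorem}

\section{A transient planar graph for every degree of growth}

\subsection{The tiling and its dual graph}

Fix a real number $d>2$. For an integer $n\geq 0$, let $s(n)$ be the number of ternary digits of $n$ that are equal to $1$, and define
\[
   q:=3^{d-1}-2>1,\qquad\qquad w(n):=\big\lceil (n+1)\,q^{s(n)}\big\rceil .
\]
For each $n\geq0$, \emph{column $n$} consists of the $w(n)$ \emph{tiles}
\[
   [n,n+1)\times\left[\frac{j}{w(n)},\frac{j+1}{w(n)}\right),\qquad 0\leq j<w(n).
\]
Together, the tiles partition the strip $[0,\infty)\times[0,1)$; see Figure~\ref{fig:tiling}. Write $I(A)$ for the projection of a tile $A$ onto the vertical axis.

Let $G$ be the graph whose vertices are the tiles, with $A$ and $A'$ adjacent in the following two cases:
\begin{itemize}
\item $A$ and $A'$ are consecutive tiles of the same column;
\item $A$ and $A'$ lie in consecutive columns and $I(A)\cap I(A')\neq\emptyset$.
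\end{itemize}
In particular, the tiles met by any horizontal line form a path in $G$, with one tile in each column. The graph is connected and locally finite. It is also planar: adjacent tiles share a boundary segment of positive length, and we can draw the edge between them by joining both centers to the midpoint of that segment.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.2cm,y=3.6cm]
\foreach \num [count=\col from 0] in {1,4,3,8,20,12,7,16,9}{
  \draw (\col,0) rectangle (\col+1,1);
  \foreach \j in {1,...,\num}{\draw (\col,{\j/\num}) -- (\col+1,{\j/\num});}
  \node[below] at (\col+0.5,0) {\small $\num$};
}
\node at (9.4,0.5) {$\cdots$};
\end{tikzpicture}
\caption{Columns $0,\ldots,8$ for $q=2$, labeled by their sizes $w(n)$.\label{fig:tiling}}
\end{figure}

We will show that $G$ satisfies Theorem~\ref{thm:main}. Its growth is determined in Lemma~\ref{lem:growth}, and its transience is proved in Lemma~\ref{lem:transient}. Both use the identity
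\begin{equation}\label{eq:digits}
   \sum_{i=0}^{3^k-1}t^{s(i)}=(2+t)^k,\qquad t>0,\ k\geq0,
\end{equation}
which holds because each of the $k$ digits of $i$ contributes a factor $1$, $t$, or $1$.

\subsection{Volume growth}

We first record how the column sizes vary.

\begin{lemma}\label{lem:w}
Let $R$ be a power of $3$. For all integers $a\geq 0$ and $0\leq i<R$:
\begin{enumerate}
\item[(a)] $w(a+1)\asymp w(a)$.
\item[(b)] $w(aR+i)\lesssim R\,w(a)\,q^{s(i)}$, and if $a\geq1$, then $w(aR+i)\asymp R\,w(a)\,q^{s(i)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rounding changes $(n+1)q^{s(n)}$ by a factor of at most $2$, so we may ignore it. Adding $1$ to $a$ turns its trailing $2$'s into $0$'s and increases one other digit. Hence $|s(a+1)-s(a)|\leq1$, which gives (a). For (b), note that $s(aR+i)=s(a)+s(i)$ and $aR<aR+i+1\leq(a+1)R$, and that $a\geq(a+1)/2$ when $a\geq 1$.
\end{proof}

\begin{lemma}\label{lem:growth}
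For every tile $A$ and every $r\geq1$, we have $|B_G(A,r)|\asymp r^d$.
\end{lemma}

\begin{proof}
Balls are nonempty and increase with the radius, so it is enough to prove that
\[
   |B_G(A,R)|\lesssim R^d\qquad\text{and}\qquad |B_G(A,3R)|\gtrsim R^d
\]
whenever $R=3^k$ with $k\geq0$. Suppose that $A$ lies in column $n$, and put $a:=\lfloor n/R\rfloor$. By \eqref{eq:digits} and the choice of $q$,
\begin{equation}\label{eq:total}
   \sum_{i=0}^{R-1}R\,q^{s(i)}=R\,(2+q)^k=R^d.
\end{equation}

\medskip\noindent
\emph{Upper bound.} The ball $B:=B_G(A,R)$ meets only columns $bR+i$ with $b\geq 0$, $|b-a|\leq1$, and $0\leq i<R$. We claim that its tiles lie in a horizontal strip of height $\lesssim 1/w(a)$. If $a\leq1$, then $w(a)\lesssim1$, and the whole strip will do. If $a\geq2$, then $b\geq1$, so Lemma~\ref{lem:w} shows that every tile of $B$ has height $\lesssim 1/(R\,w(a))$. Adjacent tiles touch, and every tile of $B$ is reached from $A$ in at most $R$ steps within $B$, so the claim follows.

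The tiles of column $bR+i$ have height $1/w(bR+i)$. By the claim and Lemma~\ref{lem:w}, the number of them that belong to $B$ is
\[
   \lesssim \frac{w(bR+i)}{w(a)}\lesssim R\,q^{s(i)}.
\]
Summing over $i$ and the at most three values of $b$, we get $|B|\lesssim R^d$ from \eqref{eq:total}.

\medskip\noindent
\emph{Lower bound.} Let $m:=(a+1)R$. Following a horizontal line from $A$, we reach a tile of column $m$ in at most $R$ steps. Since $w(m)>m\geq R$, this tile belongs to a run of $R$ consecutive tiles of that column. The tiles of the run are within distance $2R$ of $A$, and their projections form an interval $J$ of length $R/w(m)$.

Now let $0\leq i<R$. Any tile of column $m+i$ whose projection meets $J$ is joined to the run by $i$ steps along a horizontal line, so it lies in $B_G(A,3R)$. The projections of these tiles cover $J$, and therefore their number is at least
\[
   \mathrm{len}(J)\,w(m+i)=R\,\frac{w(m+i)}{w(m)}\asymp R\,q^{s(i)},
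\]
where we have applied Lemma~\ref{lem:w}(b), with $a+1\geq1$ in place of $a$, to both $w(m+i)$ and $w(m)$. Summing over $i$ and using \eqref{eq:total} gives $|B_G(A,3R)|\gtrsim R^d$.
\end{proof}

\subsection{Transience}

\begin{lemma}\label{lem:transient}
The graph $G$ is transient.
\end{lemma}

\begin{proof}
For adjacent tiles $A$ in column $n$ and $A'$ in column $n+1$, send flow $\mathrm{len}(I(A)\cap I(A'))$ from $A$ to $A'$. Edges within a column carry no flow. Every tile $A$ sends a total of $\mathrm{len}(I(A))$ to the right and, unless it lies in column $0$, receives the same amount from the left. Column $0$ is a single tile of height $1$, so this is a unit flow from that tile to infinity.

The flow values between columns $n$ and $n+1$ sum to $1$, and each is at most $1/w(n)$. Their squares therefore sum to at most $1/w(n)$. For $3^{k-1}\leq n<3^k$, we have $w(n)\geq3^{k-1}q^{s(n)}$. Using \eqref{eq:digits} with $t=1/q$, we conclude that the energy is at most
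\[
   \sum_{n\geq0}\frac1{w(n)}
   \leq 1+\sum_{k\geq1}3^{1-k}\sum_{n=0}^{3^k-1}q^{-s(n)}
   =1+3\sum_{k\geq1}\left(\frac{2+1/q}{3}\right)^{k}.
\]
This is finite because $q>1$, so $G$ is transient by Theorem~\ref{thm:flow}.
\end{proof}

Lemmas~\ref{lem:growth} and~\ref{lem:transient} together prove Theorem~\ref{thm:main}.

\end{document}
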